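\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\X}{\mathcal X}
\newcommand{\nb}{\bar n}
\newcommand{\bg}{\mathrm{bg}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[Long Feynman Cycles for an Arbitrary Spectrum]{Long Feynman Cycles and L\'evy Bridge Universality for an Arbitrary Spectrum}
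\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long Feynman cycles of the canonical ideal Bose gas for every one-particle Hamiltonian, temperature and particle number $N$. Let $\sigma^2\ge N$ be the variance of the particle number in the grand-canonical ensemble of mean $N$, and let $\alpha_i^2$ be the share of this variance that belongs to the $i$-th mode. The cycles longer than $\delta\sigma$ are within total variation distance $C_\delta/\sigma$ of the jumps of a L\'evy bridge that depends only on $\alpha$. The constant is the same for all models, the cycles may carry arbitrary marks, and the order $1/\sigma$ is optimal. The rescaled cycles converge if and only if $\alpha$ converges. The longest cycles have the same asymptotic law in the two ensembles if and only if $\alpha_0\to0$.

On the scale of the volume, this turns the marked Poisson--Kingman limit theorem of Sun into a necessary and sufficient criterion. No local-limit, density or variance hypothesis is needed, and infinitely many modes may be visible. For weighted cycles the limit holds for every positive total visible weight. We also find the law of the long cycles throughout the critical window in every dimension $d\ge2$.
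\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bose--Einstein condensation and Feynman cycles}

The partition function of $N$ non-interacting bosons is a sum over permutations in which a cycle of length $j$ has weight $q_j=\Tr e^{-\beta jK}$. Here $K$ is the one-particle Hamiltonian, with its lowest eigenvalue moved to zero. Feynman \cite{Fey} proposed that condensation shows itself in long cycles, and S\"ut\H{o} \cite{Suto} proved this for the ideal gas. In a large cube of dimension $d\ge3$, above the critical density, the macroscopic cycles divide the condensate according to the Poisson--Dirichlet law $\PD(0,1)$ \cite{BU,KVZ}.

The weights depend only on the spectrum of $K$. One may therefore ask for the rule that leads from an arbitrary spectrum, and an arbitrary $N$, to the law of the long cycles. This paper gives that rule.

\subsection{The Poisson--Kingman limit and the hypotheses behind it}

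Sun \cite{Sun} showed that the macroscopic cycles see the eigenvalues of order $1/V_L$, where $V_L$ is the volume. Suppose that these eigenvalues, multiplied by $V_L$, have a limiting measure $\Sigma$, and put $\phi(x)=\int e^{-\beta\lambda x}\,\Sigma(d\lambda)$. The limit in \cite[Theorem 3.1]{Sun} is a marked Poisson process with length intensity $\phi(x)\,dx/x$, conditioned on its total mass $\rho-\rho_\bg$. It is called a Poisson--Kingman bridge.

That theorem assumes a splitting of the weights into an effective part and a background. The effective trace must be bounded, so $\Sigma$ is finite. The effective spectral measures must either have mass bounded away from $1$ from above, with a logarithmic moment bound, or consist of finitely many atoms of total mass exactly $1$. There are further hypotheses on the variance of the background, on the density of the limiting mass and on uniform convergence of the marks. The theorem gives no converse and no rate. It also requires $\rho>\rho_\bg$, and so does not reach the transition, where the long cycles are formed on a smaller scale.

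\subsection{Main results: L\'evy bridges for every spectrum}

Choose the chemical potential so that the grand-canonical particle number has mean $N$. Let $\sigma^2$ be its variance, and let $\alpha_i^2\sigma^2$ be the variance of the occupation of the $i$-th mode. The sequence $\alpha$ lies in the compact set
\begin{equation}\label{eq:Omega}
\Omega=\Bigl\{\alpha_0\ge\alpha_1\ge\dots\ge0:\ \sum_i\alpha_i^2\le1\Bigr\},
\end{equation}
with the topology of coordinatewise convergence. To $\alpha\in\Omega$ we attach a centred L\'evy process with jump intensity $x^{-1}\sum_ie^{-x/\alpha_i}\,dx$ and Brownian variance $1-\sum_i\alpha_i^2$. Let $\Pi_\alpha$ be the set of its jumps up to time $1$, given that it is at $0$ at time $1$. We prove three theorems.

\emph{Uniform approximation} (Theorem \ref{thm:uniform}). For every Hamiltonian and every $N$, the cycles longer than $\delta\sigma$ agree with the corresponding atoms of $\sigma\Pi_\alpha$, rounded up, with a total variation error at most $C_\delta/\sigma$.

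\emph{Classification} (Theorem \ref{thm:class}). As $N\to\infty$, the possible limits on the scale $\sigma$ are exactly the $\Pi_\alpha$, $\alpha\in\Omega$, and they are all different. If $\alpha_0$ stays away from zero, the longest cycles have order $\sigma$ and the bridge describes them. If $\alpha_0\to0$, they are shorter, and have asymptotically the explicit Poisson law of the grand-canonical ensemble.

\emph{Macroscopic cycles} (Theorem \ref{thm:macro}). Let $R_L(\kappa)$ be the grand-canonical density at fugacity $e^{-\kappa/V_L}$. The macroscopic cycles have a non-empty limit if and only if $R_L$ converges pointwise to a finite function $R$ with $R(\infty)<\rho$. The limit is then a Poisson--Kingman bridge, whose parameters are read off from $R$. We give the exact condition on the marks as well. This contains the main theorem of \cite{Sun}; see Remark \ref{rem:sun}.

The sufficiency part of the third theorem also holds when modes have arbitrary real multiplicities. The rate and the converse statements about lengths are proved for Hamiltonians only. We do not optimise the dependence of $C_\delta$ on $\delta$.

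\subsection{Examples: the critical window and infinitely many visible modes}

For a box or a compact manifold of size $L$, we describe the whole passage from the normal to the condensed phase. In dimensions $2$ and $3$ the critical cycles have length of order $L^2$, and their law involves every eigenvalue of the Laplacian. In dimension $d\ge4$ they form a $\PD(0,1)$ partition of a random mass. On the torus at the critical density, this mass is asymptotically the absolute value of a Gaussian variable. Its order is $L^2\sqrt{\log L}$ for $d=4$ and $L^{d/2}$ for $d\ge5$.

On the macroscopic scale we treat an anisotropic torus in which infinitely many modes are visible, and finite-type models of total weight less than $1$. Neither is allowed in \cite{Sun}.

\subsection{Related work on long cycles and condensate fluctuations}

Elboim and Peled \cite{EP} analysed spatial random permutations on the torus at all densities. In the critical regime in dimension one, where infinitely many modes are visible, they found the law of the cycle through a given particle. At criticality in $d\ge3$ their theorem concerns this typical cycle, which is much shorter than the longest ones. Vogel \cite{Vog} studied $\rho=\rho_c$ and found three regimes, according to the sign of the boundary term in the heat trace. In $d=3$ he obtains $\PD(0,1)$ on the scale $L^2\log L$ for a negative sign, and an upper bound on the loop lengths for a positive sign. For the torus he obtains bounds on the partition function and the density matrix. Theorem \ref{thm:window} supplies the law of the longest cycles in the last two regimes and between them.

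Centred sums of exponential variables, and their replacement by a Gaussian from dimension four on, appear in the work of Chatterjee and Diaconis \cite{CD} on condensate fluctuations; see also \cite{Vog}. Condensation into many modes, and its description by the spectrum on the scale $1/V_L$, go back to van den Berg, Lewis and Pul\'e \cite{BLP}. For anisotropic boxes, canonical occupation numbers are studied in \cite{PZ} and the order of the cycle lengths in \cite{Beau}.

Several of our tools are classical. The conditioned Poisson representation is the one used in \cite{KVZ,Sun}. Contour integration is applied to related permutations in \cite{BZ,EP}, and log-concavity to the Bose gas in \cite{Suto2}. The laws indexed by $\Omega$ are P\'olya frequency functions \cite{Sch}, and their weighted versions are extended generalised gamma convolutions \cite{Bon}. Poisson--Kingman partitions are developed in \cite{Pit}. What we add is a comparison with these laws that is uniform in the spectrum, together with its consequences for cycles.

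\subsection*{Outline of the paper}

Section \ref{sec:model} defines the model, and Section \ref{sec:results} the bridges and the main results. Sections \ref{sec:window} and \ref{sec:visible} contain the examples. The main results are proved in Section \ref{sec:proofs}.

\section{Finite-volume cycle representation and spectral parameters}\label{sec:model}

\subsection{The canonical law}

Fix $\beta>0$ and a non-zero measure $\D$ on $[0,\infty)$ with $\int e^{-\beta\varepsilon}\,\D(d\varepsilon)<\infty$. Put
\[
q_j=\int e^{-\beta j\varepsilon}\,\D(d\varepsilon),\qquad j\ge1 .
\]
The \emph{canonical law} gives a permutation of $N\ge1$ points a probability proportional to $\prod_cq_{|c|}$, where $c$ runs over its cycles. The ranked cycle lengths, followed by zeros, are $\ell_1\ge\ell_2\ge\cdots$.

In the \emph{Bose case}, $\D=\sum_i\delta_{\varepsilon_i}$, where $0=\varepsilon_0\le\varepsilon_1\le\cdots$ are the eigenvalues of $K$. This is the setting of \cite[Section 2]{Sun}. A finite spectrum is completed by $\varepsilon_i=\infty$. General $\D$ allows real multiplicities, for instance a factor $\theta>0$ for each cycle.

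\subsection{Grand-canonical parameters}

For $\omega>0$ let
\[
\nb(\omega)=\frac1{e^\omega-1},\qquad s(\omega)=\frac1{2\sinh(\omega/2)} .
\]
These are the mean and standard deviation of a geometric variable on $\{0,1,\dots\}$ with ratio $e^{-\omega}$. They satisfy
\begin{equation}\label{eq:ns}
s^2=\nb(1+\nb)=-\nb'=\sum_{j\ge1}je^{-j\omega},\qquad \nb\le s\le1/\omega\le1+\nb .
\end{equation}
Fix $\mu>0$. In integrals against $\D$ we write $\omega=\mu+\beta\varepsilon$. In the \emph{grand-canonical ensemble} the numbers $C_j$ of cycles of length $j$ are independent Poisson variables with means $\tilde q_j/j$, where $\tilde q_j=e^{-\mu j}q_j$. Put $S=\sum_jjC_j$ and $p(n)=\Prob(S=n)$. Then
\begin{equation}\label{eq:pgf}
\E z^S=\exp\int\log\frac{1-e^{-\omega}}{1-ze^{-\omega}}\,d\D,\qquad
\bar N:=\E S=\int\nb\,d\D,\qquad
\sigma^2:=\sum_jj\tilde q_j=\int s^2\,d\D,
\end{equation}
and $\sigma^2$ is the variance of $S$. There are $N!/\prod_jj^{n_j}n_j!$ permutations with cycle counts $(n_j)$. Hence, for every $\mu$, conditioning on $S=N$ gives the canonical law of the cycle counts.

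Define a probability measure $\tau$ on $[0,\infty)$ by
\begin{equation}\label{eq:tau}
\int F\,d\tau=\sigma^{-2}\int F(s/\sigma)\,s^2\,d\D .
\end{equation}

In the Bose case, \eqref{eq:pgf} shows that $S$ is distributed as a sum of independent geometric variables with parameters $\omega_i=\mu+\beta\varepsilon_i$. As $\mu$ increases, $\bar N$ decreases continuously from $\infty$ to $0$. We call $\mu$ \emph{matched} if $\bar N=N$. Then $N\le\sigma^2\le N(N+1)$. We put $\alpha_i=s(\omega_i)/\sigma$, so that $\alpha\in\Omega$ and $\tau=\sum_i\alpha_i^2\delta_{\alpha_i}$.

\subsection{Marked and smoothed point processes}

Given the permutation, each cycle $c$ receives an independent mark $m_c$ in a Polish space $\mathsf M$, with a law $J_{|c|}$ that depends on its length. The uniform label used in \cite{Sun} can be made part of the mark. Let $U_c$ be further independent uniform variables on $(0,1)$. For a scale $b>0$, define under the canonical law
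\[
\Xi^b=\sum_c\delta_{(|c|/b,\,m_c)},\qquad \X^b=\sum_c\delta_{(|c|-U_c)/b},\qquad \X=\X^\sigma .
\]
The smoothing loses nothing, since an atom $x$ of $\X^b$ comes from a cycle of length $\lceil bx\rceil$.

The correlation functions $\varrho_k$ of a point process are the densities of its factorial moment measures. The conditioned Poisson representation gives for $\X$
\begin{equation}\label{eq:corrN}
\varrho_k(x_1,\dots,x_k)=\prod_{l=1}^k\nu^\circ(x_l)\cdot\frac{p\bigl(N-\sum_l\lceil\sigma x_l\rceil\bigr)}{p(N)},
\qquad \nu^\circ(x)=\frac{\sigma\,\tilde q_{\lceil\sigma x\rceil}}{\lceil\sigma x\rceil}.
\end{equation}
In a sequence of models, all these objects carry an index $L$.

\section{Limiting bridges and main results}\label{sec:results}

\subsection{Modes of convergence}

For two point processes, $d_\delta$ denotes the total variation distance between the laws of their restrictions to lengths in $(\delta,\infty)$. Convergence in law refers to the length-bounded topology of \cite{Sun}. Its test functions are bounded, continuous, and supported in a set $[\delta,A]\times\mathsf M$ with $0<\delta<A<\infty$. If $b_L\to\infty$ and $\X_L^{b_L}$ converges in every $d_\delta$, then $\sum_c\delta_{|c|/b_L}$ and the ranked lengths $(\ell_k/b_L)_{k\ge1}$ converge in law. We write $\varsigma\Pi$ for the process $\Pi$ with all atoms multiplied by $\varsigma$.

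\subsection{L\'evy bridges and Poisson--Kingman bridges}\label{ss:bridges}

For any probability measure $\tau$ on $[0,\infty)$ put
\[
\phi_\tau(x)=\int_{(0,\infty)}u^{-2}e^{-x/u}\,\tau(du),\qquad \nu_\tau(x)=\frac{\phi_\tau(x)}x .
\]
Take a Poisson process on $(0,\infty)$ with intensity $\nu_\tau$. Let $X_\tau$ be the compensated sum of its atoms, plus an independent centred Gaussian of variance $\tau(\{0\})$. Then $X_\tau$ has mean $0$ and variance $1$. For imaginary $w$, we have $\E e^{wX_\tau}=e^{\Psi_\tau(w)}$, where
\begin{equation}\label{eq:Psi}
\Psi_\tau(w)=\int\frac{-\log(1-uw)-uw}{u^2}\,\tau(du)
\end{equation}
and the integrand is $w^2/2$ at $u=0$.

\begin{proposition}[Existence of the bridge]\label{prop:bridge}
The variable $X_\tau$ has a unimodal density $f_\tau$ whose restriction to $[0,\infty)$ is continuous and positive. For each $y\ge0$ there is a point process $\Pi_{\tau,y}$, unique in law, with correlation functions
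\begin{equation}\label{eq:corr}
\varrho_k^{\tau,y}(x_1,\dots,x_k)=\prod_{l=1}^k\nu_\tau(x_l)\cdot\frac{f_\tau(y-\sum_lx_l)}{f_\tau(y)} .
\end{equation}
It is the version of the conditional law of the Poisson process given $X_\tau=y$ that is continuous in $y\ge0$ for every $d_\delta$.
\end{proposition}

For $\alpha\in\Omega$ let $\gamma=1-\sum_i\alpha_i^2$ and $\tau_\alpha=\gamma\delta_0+\sum_i\alpha_i^2\delta_{\alpha_i}$. We write $X_\alpha,f_\alpha,\phi_\alpha,\nu_\alpha$ for the corresponding objects, and $\Pi_\alpha=\Pi_{\tau_\alpha,0}$. Thus
\[
X_\alpha\overset d=\sum_i\alpha_i(E_i-1)+\sqrt\gamma\,Z,\qquad \phi_\alpha(x)=\sum_{i:\,\alpha_i>0}e^{-x/\alpha_i},
\]
with independent standard exponentials $E_i$ and a standard Gaussian $Z$. For $\alpha=(1,0,\dots)$, formula \eqref{eq:corr} becomes $\prod_lx_l^{-1}\mathbf 1\{\sum_lx_l<1\}$. These are the correlation functions of $\PD(0,1)$.

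Now let $\Sigma$ be a non-zero measure on $[0,\infty)$ with $\int(1+\lambda)^{-1}\Sigma(d\lambda)<\infty$, and let $\phi(x)=\int e^{-\beta\lambda x}\,\Sigma(d\lambda)$. For $\kappa>0$, let $T^{(\kappa)}$ be the sum of the atoms of a Poisson process with intensity $e^{-\kappa x}\phi(x)/x$. It has mean $\int(\kappa+\beta\lambda)^{-1}d\Sigma$, and $T^{(\kappa)}-\E T^{(\kappa)}\overset d=\varsigma X_\tau$ with
\begin{equation}\label{eq:tauSigma}
\varsigma^2=\int\frac{\Sigma(d\lambda)}{(\kappa+\beta\lambda)^2},\qquad
\int F\,d\tau=\int F\Bigl(\frac1{\varsigma(\kappa+\beta\lambda)}\Bigr)\frac{\Sigma(d\lambda)}{\varsigma^2(\kappa+\beta\lambda)^2}.
\end{equation}
Changing $\kappa$ tilts the law of $T^{(\kappa)}$ exponentially. Its density is therefore proportional to $e^{-\kappa u}f_\Sigma(u)$, for a function $f_\Sigma$ that does not depend on $\kappa$ and vanishes on $(-\infty,0)$. Since $\E T^{(\kappa)}\to0$ as $\kappa\to\infty$, Proposition \ref{prop:bridge} shows that $f_\Sigma$ is continuous and positive on $(0,\infty)$.

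For $a>0$ choose $\kappa$ with $\E T^{(\kappa)}<a$. The \emph{Poisson--Kingman bridge} is
\[
\PK(\Sigma,a)=\varsigma\Pi_{\tau,y},\qquad y=(a-\E T^{(\kappa)})/\varsigma .
\]
It is the Poisson process conditioned on $T^{(\kappa)}=a$, and its correlation functions are
\begin{equation}\label{eq:corrPK}
\prod_{l=1}^k\frac{\phi(x_l)}{x_l}\cdot\frac{f_\Sigma(a-\sum_lx_l)}{f_\Sigma(a)} .
\end{equation}
Its atoms sum to $a$ almost surely. Indeed, by \eqref{eq:corrPK} the sum is at most $a$ and has mean $(\phi*f_\Sigma)(a)/f_\Sigma(a)$. This mean is continuous in $a$, and equals $a$ for almost every $a$ by the conditioning.

\subsection{Main theorems}

\begin{theorem}[Uniform bridge approximation]\label{thm:uniform}
For each $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, with the following property. In the Bose case with matched $\mu$, for every spectrum, every $\beta$ and every $N\ge1$,
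\[
d_\delta(\X,\Pi_\alpha)\le\frac{C_\delta}{\sigma}\le\frac{C_\delta}{\sqrt N}.
\]
The same bound holds for the marked processes, if each atom $x$ of $\Pi_\alpha$ receives an independent mark with law $J_{\lceil\sigma x\rceil}$.
\end{theorem}

\begin{remark}[The order is optimal]
For a single level, $\sigma^2=N(N+1)$ and $\Pi_\alpha=\PD(0,1)$. The process $\X$ has no atom above $N/\sigma$, whereas $\Pi_\alpha$ has one with probability $\log(\sigma/N)\ge1/(3\sigma)$. So $d_\delta(\X,\Pi_\alpha)\ge1/(3\sigma)$ for $\delta\le1/2$.
\end{remark}

\begin{theorem}[Classification of the long cycles]\label{thm:class}
Consider any sequence of models in the Bose case, with $N_L\to\infty$ and matched $\mu_L$.
\begin{enumerate}
\item[(i)] The process $\sum_c\delta_{|c|/\sigma_L}$ converges in law if and only if $\alpha_L$ converges in $\Omega$. If $\alpha_L\to\alpha$ and $\sigma_L/b_L\to\varsigma\in(0,\infty)$, then $d_\delta(\X_L^{b_L},\varsigma\Pi_\alpha)\to0$ for every $\delta>0$.
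\item[(ii)] Every $\Pi_\alpha$ occurs as a limit, and different $\alpha$ give different laws. The process $\Pi_0$ is empty. For $\alpha\ne0$, the process $\Pi_\alpha$ has infinitely many atoms almost surely.
\item[(iii)] If $\alpha_{0,L}\to0$, then for every $k$ the total variation distance between the canonical and grand-canonical laws of $(\ell_1,\dots,\ell_k)$ tends to zero. If $\alpha_{0,L}\not\to0$, this fails already for $k=1$.
\end{enumerate}
\end{theorem}

In particular, when $\alpha_{0,L}\to0$, the canonical probability of $\{\ell_1\le n\}$ is $\exp(-\sum_{j>n}\tilde q_{L,j}/j)+o(1)$, uniformly in $n$.

For the macroscopic scale, fix $\beta$, let $V_L\to\infty$, and allow general measures $\D_L$. Put
\[
R_L(\kappa)=\frac1{V_L}\sum_{j\ge1}e^{-\kappa j/V_L}q_{L,j}=\frac1{V_L}\int\nb\Bigl(\frac\kappa{V_L}+\beta\varepsilon\Bigr)\D_L(d\varepsilon).
\]
Our only spectral hypothesis is
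\begin{equation}\tag{R}\label{R}
R_L(\kappa)\text{ has a finite limit }R(\kappa)\text{ for all sufficiently large }\kappa .
\end{equation}
By Lemma \ref{lem:R} below, the limit then exists for all $\kappa>0$ and has a unique representation
\begin{equation}\label{eq:Stieltjes}
R(\kappa)=\rho_\bg+\int\frac{\Sigma(d\lambda)}{\kappa+\beta\lambda},\qquad \rho_\bg\ge0 .
\end{equation}
In the Bose case $\Sigma$ is a counting measure with an atom at $0$.

\begin{theorem}[Macroscopic marked cycles]\label{thm:macro}
Let $N_L/V_L\to\rho\in(0,\infty)$.
\begin{enumerate}
\item[(i)] Suppose that \eqref{R} holds with $\Sigma\ne0$ and $a:=\rho-\rho_\bg>0$. Then $d_\delta(\X_L^{V_L},\PK(\Sigma,a))\to0$ for every $\delta>0$.
\item[(ii)] In the situation of \textup{(i)}, let $(J_x)_{x>0}$ be a probability kernel to $\mathsf M$. Then $\Xi_L^{V_L}$ converges in law to $\PK(\Sigma,a)$ with independent marks of laws $J_x$ if and only if
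\begin{equation}\label{eq:marks}
\int_IJ_{L,\lceil xV_L\rceil}(\varphi)\,dx\longrightarrow\int_IJ_x(\varphi)\,dx
\end{equation}
for every $\varphi\in C_b(\mathsf M)$ and every compact interval $I\subset(0,a)$.
\item[(iii)] In the Bose case, $\sum_c\delta_{|c|/V_L}$ converges in law to a process that is not almost surely empty if and only if \eqref{R} holds with $\rho_\bg<\rho$. It converges to the empty process if and only if $\liminf_LR_L(\kappa)\ge\rho$ for every $\kappa>0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 3.1]{Sun}}]\label{rem:sun}
Suppose that the assumptions of that theorem hold, with parameter $\kappa$, and let $\kappa'\ge\kappa$. The effective traces are bounded and converge locally uniformly to $\phi$. Their contribution to $R_L(\kappa')$ therefore tends to $\int e^{-\kappa'x}\phi(x)\,dx$. The background contribution tends to $\rho_\bg$, by the assumptions on its mean and variance and the bound $|e^{-\kappa'x}-e^{-\kappa x}|\le(\kappa'-\kappa)xe^{-\kappa x}$. So \eqref{R} holds. The variance assumption also gives $q^\bg_{L,\lceil xV_L\rceil}\to0$ in $L^1_{\mathrm{loc}}(0,\infty)$. Hence \eqref{eq:marks} holds with $J_x=\eta_x/\phi(x)$, where $\eta_x$ is the limiting kernel of \cite{Sun}. This recovers the convergence to the marked bridge.

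The assertions about the two parts follow by adding the label ``effective'' or ``background'' to the mark. Only the first label survives in the limit, whose atoms sum to $a$. The effective cycles shorter than $\delta V_L$ hold on average $O(\delta V_L)$ particles, by \eqref{eq:corrN} and the bound $\max p=O(p(N_L))$ that follows from (F3) and Proposition \ref{prop:general} below.
\end{remark}

\section{The ideal Bose gas in the critical window}\label{sec:window}

\subsection{Dilations of a fixed domain}

Fix $\beta$ and $d\ge2$. Let $\varepsilon_{i,L}=e_i/L^2$, where
\[
0=e_0<e_1\le e_2\le\cdots,\qquad e_i\asymp i^{2/d}\quad(i\ge1).
\]
By Weyl's law this covers the shifted Laplacian on dilations of a connected compact manifold, or of a box with periodic, Dirichlet or Neumann conditions. Put
\[
N_L^*=\sum_{i\ge1}\nb(\beta\varepsilon_{i,L}),\qquad v_L=\sum_{i\ge1}s(\beta\varepsilon_{i,L})^2 .
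\]
We have $s(\omega)\asymp1/\omega$ for $\omega\le1$, and $s$ decays exponentially. So $v_L$ has order $L^4$ for $d\le3$, order $L^4\log L$ for $d=4$, and order $L^d$ for $d\ge5$. Define a scale $b_L$, a profile $\vartheta$ and a random variable $Y$ by
\[
\begin{array}{llll}
d=2,3:&\quad b_L=L^2/\beta,&\quad\vartheta(x)=\sum_{i\ge0}e^{-e_ix},&\quad Y=\sum_{i\ge1}(E_i-1)/e_i;\\[1mm]
d\ge4:&\quad b_L=\sqrt{v_L},&\quad\vartheta(x)=1,&\quad Y\text{ standard Gaussian}.
\end{array}
\]
Let $\Phi$ be the distribution function of $Y$.

\begin{theorem}[The critical window]\label{thm:window}
Let $N_L\to\infty$ and $t_L=(N_L-N_L^*)/b_L$.
\begin{enumerate}
\item[(a)] If $t_L\to t\in\R$, then $\X_L^{b_L}$ converges in every $d_\delta$ to the process with correlation functions
\begin{equation}\label{eq:window}
\prod_{l=1}^k\frac{\vartheta(x_l)}{x_l}\cdot\frac{\Phi(t-\sum_lx_l)}{\Phi(t)} .
\end{equation}
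For $d\ge4$ this is $A\cdot\PD(0,1)$, where $A$ is an independent $\mathcal N(t,1)$ variable conditioned to be positive.
\item[(b)] If $t_L\to+\infty$, then $(\ell_k/(N_L-N_L^*))_{k\ge1}$ converges in law to $\PD(0,1)$.
\item[(c)] If $t_L\to-\infty$, then $\alpha_{0,L}\to0$, so the longest cycles have asymptotically their grand-canonical law.
\end{enumerate}
\end{theorem}

\begin{proof}
For $u\ge0$ put $W_L(u)=b_L^{-2}\sum_{i\ge1}s(\beta\varepsilon_{i,L}+u/b_L)^2$. For $d\le3$, dominated convergence gives $W_L(u)\to W(u):=\sum_{i\ge1}(e_i+u)^{-2}$. For $d\ge4$ we have $b_L/L^2\to\infty$ and $|(\log s^2)'(\omega)|\le1+2/\omega$, so $W_L(u)\to W(u):=1$. The convergence is locally uniform, by monotonicity. At $\mu=\kappa/b_L$, \eqref{eq:ns} gives
\[
\frac{\bar N-N_L^*}{b_L}\to H(\kappa):=\frac1\kappa-\int_0^\kappa W(u)\,du,\qquad
\frac{\sigma^2}{b_L^2}\to\varsigma^2:=\kappa^{-2}+W(\kappa),
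\]
locally uniformly in $\kappa>0$. Since $\sum_{i\ge1}1/e_i=\infty$, the function $H$ is a decreasing bijection from $(0,\infty)$ to $\R$.

(a) The matched parameter satisfies $\mu_Lb_L\to\kappa=H^{-1}(t)$. Hence $\alpha_L\to\alpha$, where $\varsigma\alpha_i=1/(e_i+\kappa)$ for $d\le3$, and $\varsigma\alpha=(1/\kappa,0,\dots)$ for $d\ge4$. By Theorem \ref{thm:class} the limit is $\varsigma\Pi_\alpha$. The L\'evy density of $\varsigma X_\alpha$ is $e^{-\kappa x}\vartheta(x)/x$.

Let $\tilde Y$ have the law of $Y$ tilted by $e^{-\kappa Y}$. For $d\le3$ the tilt replaces $E_i/e_i$ by $E_i/(e_i+\kappa)$, and for $d\ge4$ it subtracts $\kappa$. In both cases $E_0/\kappa+\tilde Y\overset d=H(\kappa)+\varsigma X_\alpha$. The left side has density proportional to $e^{-\kappa u}\Phi(u)$. Inserting this into \eqref{eq:corr} gives \eqref{eq:window}. For $d\ge4$ we have $\Phi(t-x)/\Phi(t)=\Prob(A>x)$, which identifies the mixture.

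(b) Write $\nb_0=\nb(\mu_L)$. By \eqref{eq:ns},
\[
0\le\nb_0-(N_L-N_L^*)\le\mu_Lv_L\le v_L/\nb_0 .
\]
Also $v_L=O(b_L^2)=o(\nb_0^2)$. Therefore $\sigma_L\sim\nb_0\sim N_L-N_L^*$ and $\alpha_L\to(1,0,\dots)$.

(c) Here $\mu_Lb_L\to\infty$. By \eqref{eq:ns}, $s^2$ is log-convex, so each ratio $s(\mu+\beta\varepsilon_i)/s(\mu)$ is non-decreasing in $\mu$. Thus $\alpha_0$ is non-increasing in $\mu$, and $\limsup_L\alpha_{0,L}^2\le(1+\kappa^2W(\kappa))^{-1}$ for every $\kappa$. This bound tends to zero as $\kappa\to\infty$.
\end{proof}

\subsection{The torus at the critical density}

For $d\ge3$ let $\rho_c=\zeta(d/2)(4\pi\beta)^{-d/2}$ and
\[
h_d(u)=\sum_{k\in\mathbb Z^d\setminus\{0\}}e^{-4\pi^2|k|^2u}-(4\pi u)^{-d/2}.
\]

\begin{corollary}
On the torus of side $L$, let $N_L=\lfloor\rho_cL^d\rfloor$. For $d=3$, the process $\X_L^{b_L}$ converges to \eqref{eq:window} with $t=-\int_0^\infty h_3$. For $d\ge4$, the sequence $(\ell_k/\sqrt{v_L})_{k\ge1}$ converges in law to $|Z|\cdot\PD(0,1)$, with $Z$ an independent standard Gaussian.
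\end{corollary}

\begin{proof}
By Poisson summation, $h_d$ extends continuously to $[0,\infty)$. It is $O(u^{-d/2})$ at infinity. Hence
\[
N_L^*-\rho_cL^d=\sum_{j\ge1}h_d(\beta j/L^2)=\frac{L^2}\beta\Bigl(\int_0^\infty h_d+o(1)\Bigr).
\]
Apply Theorem \ref{thm:window}(a), noting that $L^2=o(b_L)$ for $d\ge4$.
\end{proof}

\section{Infinite visible spectra and finite-type extensions}\label{sec:visible}

\subsection{An anisotropic torus}

Consider the three-dimensional torus with sides $V^{1/2},V^{1/4},V^{1/4}$, where $V=V_L$. This is a standard example of condensation into infinitely many modes \cite{BLP,PZ}.

\begin{corollary}
If $N_L/V_L\to\rho>\rho_c$, then $\X_L^{V_L}$ converges in every $d_\delta$ to $\PK(\Sigma,\rho-\rho_c)$, where $\Sigma=\sum_{k\in\mathbb Z}\delta_{4\pi^2k^2}$.
\end{corollary}

\begin{proof}
Let $\vartheta_1(u)=\sum_{k\in\mathbb Z}e^{-4\pi^2k^2u}$. Then
\[
q_j=\vartheta_1(\beta j/V)+\vartheta_1(\beta j/V)\bigl(\vartheta_1(\beta j/\sqrt V)^2-1\bigr).
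\]
The first term contributes $V^{-1}\sum_k\nb((\kappa+4\pi^2\beta k^2)/V)$ to $R_L(\kappa)$. This tends to $\int(\kappa+\beta\lambda)^{-1}d\Sigma$ by dominated convergence. The second term, divided by $V$, tends to $(4\pi\beta j)^{-3/2}$ for each $j$. It is at most $Cj^{-3/2}$, because $\vartheta_1(u)\le1+u^{-1/2}$ and $\vartheta_1(u)^2-1\le C\min(u^{-1},u^{-3/2})$. So its contribution tends to $\rho_c$, and Theorem \ref{thm:macro} applies.
\end{proof}

Every counting measure $\Sigma=\sum_i\delta_{\lambda_i}$ with $\lambda_0=0$ and $\sum_i(1+\lambda_i)^{-1}<\infty$ occurs in the same way. Take the eigenvalues $\lambda_i/V_L$, together with $\lfloor\rho_\bg(e^\beta-1)V_L\rfloor$ eigenvalues equal to $1$. By Theorem \ref{thm:macro}(iii), these $\Sigma$ give all the non-empty macroscopic limits of ideal Bose gases.

\subsection{Finite-type models of arbitrary total weight}

Let $\D_L=\sum_{r=1}^Q\theta_r\delta_{\lambda_{L,r}/V_L}+\D_L^\bg$, with $\theta_r>0$ and $\lambda_{L,r}\to\lambda_r<\infty$. Suppose that the contribution of $\D_L^\bg$ to $R_L(\kappa)$ tends to $\rho_\bg<\rho$ for all large $\kappa$. Then \eqref{R} holds with $\Sigma=\sum_r\theta_r\delta_{\lambda_r}$, and the limit is $\PK(\Sigma,\rho-\rho_\bg)$.

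Comparing two values of $\kappa$ shows that the background weights tend to zero in $L^1_{\mathrm{loc}}(0,\infty)$. So, by Theorem \ref{thm:macro}(ii), a limiting cycle of length $x$ has type $r$ with probability $\theta_re^{-\beta\lambda_rx}/\phi(x)$. This removes the restriction $\sum_r\theta_r\ge1$ from the finite-type result of \cite{Sun} whenever the background comes from a spectral measure.

\section{Proofs of the main results}\label{sec:proofs}

We first bound total variation distances by correlation functions. We then compare $p$ with $f_\tau$, at one point by a contour integral and in $L^1$ by Lindeberg's replacement method. The converse statements follow because a bridge determines its parameters.

The letter $C$ denotes absolute constants, and subscripts show any further dependence. We use three known facts.
\begin{enumerate}
\item[(F1)] If $C_j$ are independent Poisson variables with summable means $b_j/j$, and $b_j$ is non-increasing, then $\sum_jjC_j$ is unimodal on the integers \cite[Section 2]{SvH}. In particular $p$ is unimodal.
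\item[(F2)] A non-degenerate infinitely divisible law with L\'evy density $\mathbf 1_{x>0}\,\phi(x)/x$, where $\phi$ is non-increasing, is absolutely continuous and unimodal \cite[Corollary 15.11, Theorems 27.13 and 53.1]{Sato}.
\item[(F3)] A log-concave density on $\R$, or a log-concave mass function on $\mathbb Z$, with variance $v^2$ is bounded by $C/v$ \cite{BC,BMM}. Log-concavity is preserved by convolution and by non-degenerate weak limits. In particular every $f_\alpha$ is log-concave, and so is $p$ in the Bose case.
\end{enumerate}

\subsection{Correlation functions and total variation}

Fix $\delta>0$ and put $B=1+2\delta^{-3}+\delta^{-2}$. We write $\|\cdot\|$ for the norm of $L^1((\delta,\infty)^k)$, and $\|\cdot\|_{\infty,\delta}$ for the supremum over $(\delta,\infty)$.

\begin{lemma}\label{lem:TV}
If two point processes have correlation functions $\varrho_k,\varrho_k'$ whose norms grow at most exponentially in $k$, then their distance satisfies $d_\delta\le\sum_{k\ge1}2^k\|\varrho_k-\varrho_k'\|/k!$.

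Suppose that $\varrho_k=c\prod_l\nu(x_l)\,h(-\sum_lx_l)$, where $c>0$, $0\le\nu(x)\le2x^{-3}$ and $h$ is a probability density, and that $\varrho_k'$ has the same form. Then $\|\varrho_k\|\le cB^k$ and
\begin{equation}\label{eq:compare}
\|\varrho_k-\varrho_k'\|\le B^k\bigl(|c-c'|+c\|h-h'\|_1+ck\|\nu-\nu'\|_{\infty,\delta}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For a function $F$ of finite sets with values in $[0,1]$, let $\Delta F(A)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}F(A')$. Then $|\Delta F(A)|\le2^{|A|}$ and $F(A)=\sum_{A'\subset A}\Delta F(A')$. Taking expectations gives the absolutely convergent expansion
\[
\E F=F(\emptyset)+\sum_{k\ge1}\frac1{k!}\int\Delta F\,\varrho_k .
\]
This proves the first claim.

For the second, change the factors one at a time. In each term, bound the $\nu$-factor of one variable by its supremum, choosing the factor $\nu-\nu'$ if it is present. Integrate the $h$-factor over that variable. Every other variable contributes at most $\delta^{-2}$.
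\end{proof}

\begin{lemma}[Intensities]\label{lem:nu}
For every probability measure $\tau$ we have $\nu_\tau(x)\le2x^{-3}$. In every model, $\nu^\circ(x)\le2x^{-3}$. If $\tau$ is given by \eqref{eq:tau} and $\sigma x\ge3$, then $|\nu^\circ(x)-\nu_\tau(x)|\le C/(\sigma x^4)$.
\end{lemma}

\begin{proof}
The first bound follows from $u^{-2}e^{-x/u}\le x^{-2}$. The second follows from $\tilde q_j\,j^2/2\le\sum_{i\le j}i\tilde q_i\le\sigma^2$. For the third, put $t=\sigma x$ and $j=\lceil t\rceil$. Then
\[
\nu^\circ(x)-\nu_\tau(x)=\sigma\int\Bigl(\frac{e^{-j\omega}}j-\frac{e^{-t/s}}t\Bigr)d\D .
\]
We have $\omega\le1/s\le\omega e^{\omega/2}$, hence $1/s-\omega\le\omega^2e^{\omega/2}$. So for $t\ge3$ the modulus of the integrand, divided by $s^2$, is at most
\[
\omega^2e^\omega\bigl(\omega/t+t^{-2}+\omega^2e^{\omega/2}\bigr)e^{-t\omega}
\le\bigl(\omega^3/t+\omega^2/t^2+\omega^4\bigr)e^{-t\omega/2}\le Ct^{-4}.
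\]
It remains to use $\int s^2\,d\D=\sigma^2$.
\end{proof}

\subsection{A uniform contour and the limiting bridge}

Let $\mathcal S=\{w:\pi/3\le|\arg w|\le\pi/2\}$. Let $\Gamma$ consist of the two rays $\arg w=\pm\pi/3$, oriented upwards. We write $r=|w|$. The centred geometric and exponential variables with standard deviation $s=s(\omega)$ have cumulant functions
\[
\psi_\omega(w)=\log\frac{1-e^{-\omega}}{1-e^{w-\omega}}-\nb(\omega)w,\qquad
\tilde\psi_s(w)=-\log(1-sw)-sw .
\]

\begin{lemma}[One mode]\label{lem:mode}
We have $\re\tilde\psi_s\le0$ on $\mathcal S$, and $\re\tilde\psi_s(w)\le-\frac14\,\frac{s^2r^2}{1+sr}$ on $\Gamma$. There is an absolute constant $r_1\in(0,1]$ such that, for all $\omega>0$,
\[
|\psi_\omega(w)-\tilde\psi_{s(\omega)}(w)|\le Cr\,\frac{s^2r^2}{1+sr},\qquad w\in\mathcal S,\ r\le r_1 .
\]
\end{lemma}

\begin{proof}
Put $u=sr$ and $c=\cos\arg w\in[0,1/2]$. Then $-2\re\tilde\psi_s=\log(1-2cu+u^2)+2cu$. Its derivative in $u$ is
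\[
\frac{2u(1-2c^2)+2cu^2}{1-2cu+u^2}\ge0 .
\]
For $c=1/2$ this is at least $u/(1+u)$, whose integral from $0$ is at least $u^2/(2(1+u))$. This proves the first two bounds.

Both $\psi_\omega$ and $\tilde\psi_s$ vanish to second order at $0$. With $\omega'=1/s=2\sinh(\omega/2)$, we have
\[
\psi_\omega''(w)=\Bigl(2\sinh\frac{\omega-w}2\Bigr)^{-2},\qquad \tilde\psi_s''(w)=(\omega'-w)^{-2}.
\]
For $r\le1$,
\[
2\sinh\frac{\omega-w}2=\omega'\cosh\frac w2-\sqrt{4+\omega'^2}\,\sinh\frac w2=\omega'-w+O\bigl(r(\omega'+r)\bigr).
\]
On $\mathcal S$ we have $|\omega'-w|\ge(\omega'+r)/2$. Hence $|\psi_\omega''-\tilde\psi_s''|\le Cr(\omega'+r)^{-2}$ for small $r$. Two integrations along the ray give the bound $Cr^2\int_0^r(\omega'+u)^{-2}du=Cr^3s^2/(1+sr)$.
\end{proof}

Formula \eqref{eq:Psi} defines $\Psi_\tau$ on $\mathcal S$. Put $Q_\tau(r)=\int r^2(1+ur)^{-1}\tau(du)$. If $\tau([0,A])\ge1/2$, the lemma gives
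\begin{equation}\label{eq:decay}
\re\Psi_\tau\le0\ \text{ on }\mathcal S,\qquad
\re\Psi_\tau(w)\le-\frac{Q_\tau(r)}4\ \text{ on }\Gamma,\qquad
Q_\tau(r)\ge\frac{r^2}{2(1+Ar)} .
\end{equation}
So $e^{\Psi_\tau}$ decays exponentially on $\Gamma$, even when it is not integrable on the imaginary axis. This is why we need no lower bound on the visible weight.

\begin{proof}[Proof of Proposition \ref{prop:bridge}]
By (F2), $X_\tau$ has a unimodal density. The density of $X_\tau+\epsilon Z$ at $y$ is
\[
\frac1{2\pi i}\int_{i\R}e^{\Psi_\tau(w)+\epsilon^2w^2/2-yw}\,dw .
\]
For $y\ge0$ the integrand is at most $e^{-\epsilon^2r^2/4}$ in modulus on $\mathcal S$, so we may move the contour to $\Gamma$. As $\epsilon\to0$, the integrals converge uniformly in $y\ge0$ by \eqref{eq:decay}. We may therefore take
\begin{equation}\label{eq:f}
f_\tau(y)=\frac1{2\pi i}\int_\Gamma e^{\Psi_\tau(w)-yw}\,dw,\qquad y\ge0,
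\end{equation}
and this function is continuous. The variable $X_\tau$ is centred and non-degenerate, so it charges $(-\infty,0)$. It is unbounded above, because it has a Gaussian or a positive compound Poisson summand. Unimodality now gives $f_\tau>0$ on $[0,\infty)$.

Adding atoms $x_1,\dots,x_k$ to the Poisson process adds $\sum_lx_l$ to $X_\tau$. By the multivariate Mecke equation \cite[Chapter 4]{LP}, the conditional law given $X_\tau=y$ therefore has correlation functions \eqref{eq:corr} for almost every $y\ge0$. Translation is continuous in $L^1$, so Lemma \ref{lem:TV} shows that along any sequence of such $y$ converging in $[0,\infty)$ these laws are Cauchy for every $d_\delta$. The limits for different $\delta$ are consistent and define $\Pi_{\tau,y}$ for all $y\ge0$. The factorial moments are locally bounded in $y$, so \eqref{eq:corr} passes to the limit. Uniqueness and continuity follow from Lemma \ref{lem:TV}.
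\end{proof}

\begin{lemma}[Continuity]\label{lem:cont}
\textup{(a)} If laws with unimodal densities converge weakly to an absolutely continuous law, then the densities converge in $L^1$.

\textup{(b)} If $\tau_L\to\tau$ weakly, then $\Psi_{\tau_L}\to\Psi_\tau$ pointwise on $\mathcal S$, $f_{\tau_L}\to f_\tau$ uniformly on $[0,\infty)$, and $\|\nu_{\tau_L}-\nu_\tau\|_{\infty,\delta}\to0$.

\textup{(c)} The map $\alpha\mapsto\tau_\alpha$ is continuous on $\Omega$, and $c_*:=\inf_\Omega f_\alpha(0)>0$.
\end{lemma}

\begin{proof}
(a) Pass to a subsequence along which the modes converge in $[-\infty,\infty]$. The distribution functions converge pointwise, and are convex to the left of the mode and concave to its right. So their derivatives converge almost everywhere, and Scheff\'e's lemma applies.

(b) The integrands defining $\Psi_\tau(w)$ and $\nu_\tau(x)$ are bounded and continuous in $u\in[0,\infty)$, which gives pointwise convergence. By tightness, one $A$ works in \eqref{eq:decay} for all $L$, so dominated convergence applies in \eqref{eq:f}. The functions $\nu_{\tau_L}$ are monotone, and their limit is continuous and vanishes at infinity. Their convergence is therefore uniform.

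(c) For $F\in C[0,1]$ we have $\int F\,d\tau_\alpha=F(0)+\sum_i\alpha_i^2(F(\alpha_i)-F(0))$. The series converges uniformly on $\Omega$, because $\alpha_i\le(i+1)^{-1/2}$. So $f_\alpha(0)$ is a continuous positive function on a compact set.
\end{proof}

\subsection{Local limit theorems}

In this subsection $\tau$ is the measure \eqref{eq:tau} of the model. Put
\[
g(y)=\sigma p(\lceil\bar N+\sigma y\rceil),\qquad y_N=(N-\bar N)/\sigma .
\]
Then $g(y_N)=\sigma p(N)$, and $g$ is the density of $(S-U-\bar N)/\sigma$ for an independent uniform variable $U$. The cumulant function of $(S-\bar N)/\sigma$ is $\Psi^\circ(w)=\int\psi_\omega(w/\sigma)\,d\D$, while $\Psi_\tau(w)=\int\tilde\psi_s(w/\sigma)\,d\D$. Lemma \ref{lem:mode} gives
\begin{equation}\label{eq:PsiDiff}
|\Psi^\circ(w)-\Psi_\tau(w)|\le\frac{Cr}\sigma Q_\tau(r),\qquad w\in\mathcal S,\ r\le r_1\sigma .
\end{equation}

\begin{lemma}[Pointwise estimate]\label{lem:point}
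If $\tau([0,A])\ge1/2$, $\sigma\ge1$ and $N\ge\bar N$, then $|g(y_N)-f_\tau(y_N)|\le C_A/\sigma$.
\end{lemma}

\begin{proof}
Write $Q=Q_\tau$. Choose an absolute constant $r_0\le r_1$ so that the right side of \eqref{eq:PsiDiff} is at most $Q(r)/8$ for $r\le r_0\sigma$. On the part $\Gamma_0$ of $\Gamma$ where $r\le r_0\sigma$, we then have
\[
\re\Psi^\circ\le-Q/8,\qquad |e^{\Psi^\circ}-e^{\Psi_\tau}|\le\frac{Cr}\sigma Qe^{-Q/8}\le\frac{Cr}\sigma e^{-Q/16}.
\]
The function $\mathcal G(z)=\E z^S$ extends analytically to $\mathbb C\setminus[e^\mu,\infty)$ by \eqref{eq:pgf}. Apply Cauchy's formula for $p(N)$ on the curve $z=e^{w/\sigma}$, $w\in\Gamma_0$, closed by the arc of $|z|=e^{r_0/2}$ that crosses the negative axis. The part from $\Gamma_0$ contributes
\[
\frac1{2\pi i}\int_{\Gamma_0}e^{\Psi^\circ(w)-y_Nw}\,dw
\]
to $\sigma p(N)$. Since $y_N\ge0$, we have $|e^{-y_Nw}|\le1$ on $\Gamma$. By \eqref{eq:decay} and \eqref{eq:f}, this contribution differs from $f_\tau(y_N)$ by at most
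\[
\frac C\sigma\int_0^\infty re^{-Q(r)/16}\,dr+\int_{r_0\sigma}^\infty e^{-Q(r)/4}\,dr\le\frac{C_A}\sigma .
\]
On the arc, every $|1-ze^{-\omega}|$ increases with $|\arg z|$. So $|\mathcal G(z)z^{-N}|$ is largest at the endpoints, where it is at most $e^{-Q(r_0\sigma)/8}$. The arc therefore contributes at most $\sigma e^{-Q(r_0\sigma)/8}\le C_A/\sigma$.
\end{proof}

\begin{lemma}[Estimate in $L^1$]\label{lem:L1}
In the Bose case, $\|g-f_\alpha\|_1\le C/\sigma$.
\end{lemma}

\begin{proof}
Write $s_i=s(\omega_i)$ and $\nb_i=\nb(\omega_i)$, and put
\[
\xi_i=\lfloor E_i/\omega_i\rfloor-\nb_i,\qquad \eta_i=s_i(E_i-1).
\]
The $\xi_i$ are centred geometric variables. We must show that $\dTV(\sum_i\xi_i-U,\sum_i\eta_i)\le C/\sigma$. Both $\xi_i$ and $\eta_i$ have mean $0$ and variance $s_i^2$. By \eqref{eq:ns},
\begin{equation}\label{eq:couple}
|\xi_i-\eta_i|\le1+|E_i-1| .
\end{equation}

\emph{Smoothness.} Let $\BV(Y)$ be the total variation of the density of $Y$, as a function on $\R$. It does not increase when an independent variable is added. If $(Y',Y'')$ is independent of $Y$, then
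\begin{equation}\label{eq:shift}
\dTV(Y+Y',Y+Y'')\le\BV(Y)\,\E|Y'-Y''| .
\end{equation}
Call $Y$ a \emph{hybrid} if it is a sum, over some set of indices $i$, of either $\xi_i$ or $\eta_i$. A hybrid of variance $v^2$ satisfies
\begin{equation}\label{eq:BV}
\BV(Y+U)\le C/v .
\end{equation}
Indeed, either its geometric or its exponential terms carry half of the variance. Their sum is log-concave, so (F3) applies, and a unimodal density has total variation twice its supremum. For the same reason, $\BV(\sum_i\eta_i)\le C/\sigma$.

Let $\mathcal U=U_0+U_1+U_2$ be a sum of independent uniform variables. By \eqref{eq:shift} and \eqref{eq:BV}, it suffices to compare $\sum_i\xi_i+\mathcal U$ with $\sum_i\eta_i+\mathcal U$. We replace $\xi_i$ by $\eta_i$ for $i=0,1,2,\dots$ in turn. By \eqref{eq:shift} with $Y=U_0$, the distance that remains after $n$ steps tends to zero.

\emph{The first three modes.} Each single replacement costs at most $C/\sigma$. If $s_i^2\le\sigma^2/2$, this follows from \eqref{eq:couple}, \eqref{eq:shift} and \eqref{eq:BV}, applied to the hybrid of the other modes. Otherwise we show that $\dTV(\xi_i+U_0,\eta_i+U_0)\le C/s_i$. The density of $\lfloor E_i/\omega_i\rfloor+U_0$ is the average over unit cells of the density of $E_i/\omega_i$, so these laws are within $2\omega_i$. Next, $\dTV(E_i/\omega_i,s_iE_i)\le1-s_i\omega_i\le\omega_i\le1/s_i$. Finally, $s_iE_i-\nb_i$ and $\eta_i+U_0$ differ by an independent shift of size at most $2$, which costs at most $4/s_i$.

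\emph{The other modes.} If $F''$ is $\Lambda$-Lipschitz, then
\begin{equation}\label{eq:third}
|\E F(\xi_i)-\E F(\eta_i)|\le C\Lambda s_i^2 .
\end{equation}
To see this, subtract from $F$ its Taylor polynomial of degree two at $0$, which has the same expectation under both laws. If $s_i\ge1$, the remaining difference is at most $\Lambda\E[|\xi_i-\eta_i|(\xi_i^2+\eta_i^2)]$, and \eqref{eq:couple} applies. If $s_i<1$, it is at most $\Lambda(\E|\xi_i|^3+\E|\eta_i|^3)$, and both moments are at most $Cs_i^2$.

Put $\Sigma_r=(\sum_{l\ge r}s_l^2)^{1/2}$, so that $\Sigma_0=\sigma$. Fix $i\ge3$ with $s_i>0$. Divide the indices $l\ne i$ into their classes $r=0,1,2$ modulo $3$. The sequence $s_l$ is non-increasing, so the full class $r$ has variance at least $\Sigma_r^2/3$. Removing $i$ loses at most half of it, because $s_i\le s_r$. Let $Y_r$ be the current hybrid of class $r$, plus $U_r$. Then $\BV(Y_r)\le C/\Sigma_r$.

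For a Borel set $A$, let $F(x)=\Prob(x+Y_0+Y_1+Y_2\in A)$. Placing one derivative on each of the three densities shows that $F''$ is Lipschitz with constant $C/(\Sigma_0\Sigma_1\Sigma_2)$. By \eqref{eq:third}, the total cost of all $i\ge3$ is at most
\[
\frac{C\Sigma_3^2}{\Sigma_0\Sigma_1\Sigma_2}\le\frac C\sigma .\qedhere
\]
\end{proof}

\subsection{Bridge approximation}

Let $\varrho_k$ be given by \eqref{eq:corrN}. As in Lemma \ref{lem:TV}, we have $\|\varrho_k\|\le B^k/g(y_N)$. We claim that for every probability measure $\tau'$ and every $y\ge0$,
\begin{multline}\label{eq:master}
\|\varrho_k-\varrho_k^{\tau',y}\|\le\frac{2kB^k}{g(y_N)}\Bigl(\max p+\|\nu^\circ-\nu_{\tau'}\|_{\infty,\delta}\\
+\|g(y_N+\cdot)-f_{\tau'}(y+\cdot)\|_1+\frac{|g(y_N)-f_{\tau'}(y)|}{f_{\tau'}(y)}\Bigr).
\end{multline}
Indeed, $g(y_N-\sum_lx_l)=\sigma p(N-\lfloor\sigma\sum_lx_l\rfloor)$, and this argument of $p$ exceeds the one in \eqref{eq:corrN} by an integer between $0$ and $k$. After integration over $x_1$, exchanging the two arguments costs at most $k\sum_n|p(n+1)-p(n)|$. This equals $2k\max p$ by (F1). Now \eqref{eq:compare} gives \eqref{eq:master}.

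\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Here $y_N=0$, and $\tau=\tau_\alpha$ is supported in $[0,1]$. We may assume that $\sigma$ exceeds a constant depending on $\delta$, since $d_\delta\le1$. Then $\sigma\delta\ge3$, and $g(0)\ge c_*/2$ by Lemmas \ref{lem:cont}(c) and \ref{lem:point}. Take $\tau'=\tau_\alpha$ and $y=0$ in \eqref{eq:master}. The four terms are at most $C_\delta/\sigma$, by (F3) and Lemmas \ref{lem:nu}, \ref{lem:L1} and \ref{lem:point}, in that order. Lemma \ref{lem:TV} gives the bound. Marking both processes by the same kernel does not increase their distance.
\end{proof}

\begin{proposition}[General spectral measures]\label{prop:general}
Consider arbitrary $\D_L$, $\mu_L$ and $N_L$. Suppose that $\sigma_L\to\infty$, that $\tau_L\to\tau$ weakly, and that $0\le y_{N_L}\to y<\infty$. Then $(S_L-\bar N_L)/\sigma_L\Rightarrow X_\tau$ and $\sigma_Lp_L(N_L)\to f_\tau(y)$.

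If also $\sigma_L/b_L\to\varsigma\in(0,\infty)$, then for every $\delta$ the correlation functions of $\X_L^{b_L}$ converge in $\|\cdot\|$ to those of $\varsigma\Pi_{\tau,y}$. Their norms are bounded by a geometric sequence in $k$, uniformly for large $L$. In particular $d_\delta(\X_L^{b_L},\varsigma\Pi_{\tau,y})\to0$.
\end{proposition}

\begin{proof}
The weak convergence follows from \eqref{eq:PsiDiff} on the imaginary axis and Lemma \ref{lem:cont}(b). By (F1) and Lemma \ref{lem:cont}(a), we get $\|g_L-f_\tau\|_1\to0$. Since $\max p_L$ is the integral of $g_L$ over an interval of length $1/\sigma_L$, it tends to zero. Lemmas \ref{lem:point} and \ref{lem:cont}(b) give $g_L(y_{N_L})\to f_\tau(y)>0$. Lemmas \ref{lem:nu} and \ref{lem:cont}(b) give $\|\nu_L^\circ-\nu_\tau\|_{\infty,\delta}\to0$.

So \eqref{eq:master}, with $\tau'=\tau$, proves the claim for $b_L=\sigma_L$. The general case follows because dilation is continuous in $L^1$ and $\delta$ is arbitrary.
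\end{proof}

\subsection{Identification of the bridge and equivalence of ensembles}

\begin{lemma}\label{lem:ident}
Let a point process have correlation functions $\prod_l(\phi(x_l)/x_l)\cdot h(\sum_lx_l)$. Assume that $\phi$ is the Laplace transform of a non-zero measure on $[0,\infty)$. Assume that, for some $x_*\in(0,\infty]$, the function $h$ is continuous and positive on $[0,x_*)$ and vanishes on $(x_*,\infty)$, with $h(0)=1$.

If $(\phi',h',x_*')$ is another such triple with the same law, then $x_*'=x_*$. Moreover, there is $c\in\R$ with $h'(x)=e^{cx}h(x)$ on $[0,x_*)$ and $\phi'(x)=e^{-cx}\phi(x)$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The support of $\varrho_1$ determines $x_*$. For $x_1+x_2<x_*$,
\[
\frac{\varrho_2(x_1,x_2)}{\varrho_1(x_1)\varrho_1(x_2)}=\frac{h(x_1+x_2)}{h(x_1)h(x_2)} .
\]
So $\log(h'/h)$ is continuous and additive, hence linear. Comparing $\varrho_1$ gives the relation between $\phi$ and $\phi'$ on $(0,x_*)$, and analyticity extends it.
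\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(ii) Clearly $\Pi_0$ is empty. For $\alpha\ne0$ put $h(x)=f_\alpha(-x)/f_\alpha(0)$. This function is log-concave, and $0$ lies in the interior of the support of $f_\alpha$. So $h$ satisfies the conditions of Lemma \ref{lem:ident}, and $h(x_1+x_2)\le h(x_1)h(x_2)$. Thus $\varrho_2\le\varrho_1\otimes\varrho_1$, and the number of atoms in $(\delta,\infty)$ has variance at most its mean. The mean diverges as $\delta\to0$, because $\phi_\alpha(x)\ge e^{-x/\alpha_0}$. By Chebyshev's inequality there are infinitely many atoms.

Suppose that $\Pi_\alpha$ and $\Pi_{\alpha'}$ have the same law, with $\alpha,\alpha'\ne0$. Take $c$ from Lemma \ref{lem:ident}; by symmetry we may assume $c\ge0$. Let $\tilde f(y)$ be the probability density proportional to $e^{-cy}f_\alpha(y)$. It is infinitely divisible, with L\'evy density $e^{-cx}\nu_\alpha(x)=\nu_{\alpha'}(x)$ and Gaussian variance $\gamma$. Let $\tilde m$ be its mean, which is zero only if $c=0$. For $t>0$,
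\[
\frac{\int e^{-ty}\tilde f(y)\,dy}{\int e^{-ty}f_{\alpha'}(y)\,dy}=\exp\bigl(-\tilde mt+(\gamma-\gamma')t^2/2\bigr).
\]
The relation $h'=e^{cx}h$ says that $\tilde f$ is a positive multiple of $f_{\alpha'}$ on $(-\infty,0)$. As $t\to\infty$ both integrals diverge, while the positive half-line contributes at most $1$ to each. So the ratio has a finite positive limit. This forces $\tilde m=0$. Hence $c=0$ and $\phi_\alpha=\phi_{\alpha'}$, so $\alpha=\alpha'$.

To realise a given $\alpha$, keep its first $L$ entries, add $L$ equal entries that bring the sum of squares to $1$, and reorder. The resulting $\alpha_L$ converges to $\alpha$. For $\sigma>0$ define $\omega_i$ by $s(\omega_i)=\sigma\alpha_{i,L}$. By continuity we can choose $\sigma$ so that $\sum_i\nb(\omega_i)=L$. Take $N_L=L$ and $\beta\varepsilon_i=\omega_i-\omega_0$.

(i) If $\alpha_L\to\alpha$, apply Proposition \ref{prop:general} with $y=0$, using Lemma \ref{lem:cont}(c) and $\sigma_L^2\ge N_L$. Conversely, suppose that the cycles converge. By (ii), all limit points of $\alpha_L$ in the compact set $\Omega$ coincide.

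(iii) Suppose that $\alpha_{0,L}\to0$, so that $\tau_L\to\delta_0$. Then $(S-N)/\sigma$ is asymptotically standard Gaussian, $\sigma p(N)\to(2\pi)^{-1/2}$, and $\nu^\circ\to0$ pointwise. In the grand-canonical ensemble the smoothed process is Poisson with intensity $\nu^\circ$. Its total intensity is $\sum_i\log(1+\nb_i)\ge\log(1+N)$, which diverges.

Fix $\Lambda>0$ and choose $x_L$ with $\int_{x_L}^\infty\nu^\circ=\Lambda$. Let $T$ be the number of particles in the cycles whose atoms exceed $x_L$, and let $p'$ be the mass function of $S'=S-T$. For every $\epsilon>0$,
\[
\frac{\E T}\sigma\le\Lambda\Bigl(\epsilon+\frac1\sigma\Bigr)+\int_\epsilon^\infty(x+1)\nu^\circ(x)\,dx .
\]
The integral tends to zero by Lemma \ref{lem:nu} and dominated convergence. So $T/\sigma\to0$ in probability, and $(S'-N)/\sigma$ is asymptotically standard Gaussian.

The weights of $S'$ are $\tilde q_j\,\Prob(j-U\le\sigma x_L)$. They are non-increasing, so $p'$ is unimodal by (F1). For $|n-N|\le\epsilon\sigma$, the value $p'(n)$ is therefore at least the smaller of the averages of $p'$ over the two intervals $N\pm[\epsilon\sigma,2\epsilon\sigma]$. It follows that
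\[
\liminf_L\ \min_{|n-N|\le\epsilon\sigma}\frac{p'(n)}{p(N)}\ge e^{-2\epsilon^2}.
\]
The canonical law of the atoms above $x_L$ has density $p'(N-T)/p(N)$ with respect to their grand-canonical law. The total variation distance between these laws is $\E(1-p'(N-T)/p(N))_+$, which therefore tends to zero. These atoms determine $(\ell_1,\dots,\ell_k)$ when there are at least $k$ of them. Their grand-canonical number is Poisson with mean $\Lambda$, so letting $\Lambda\to\infty$ proves the first claim.

If $\alpha_{0,L}\not\to0$, pass to a subsequence with $\alpha_L\to\alpha\ne0$, and put $I(x)=\int_x^\infty\nu_\alpha>0$. The grand-canonical probability of $\{\ell_1>\sigma x\}$ tends to $1-e^{-I(x)}$. The canonical one has a limit at most $I(x)\sup_{u\ge x}h(u)$. As $x\to\infty$, the first expression is asymptotic to $I(x)$ and the second is $o(I(x))$. So they differ for large $x$.
\end{proof}

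\subsection{The macroscopic scale}

Fix $\kappa>0$ and take $\mu_L=\kappa/V_L$. Let $\Lambda_L$ be the image of the measure $V_L^{-1}\nb(\omega)\,\D_L(d\varepsilon)$ under $\varepsilon\mapsto\lambda=V_L\varepsilon$. We regard it as a measure of mass $R_L(\kappa)$ on the compact space $[0,\infty]$.

\begin{lemma}\label{lem:R}
Every subsequence has a further subsequence along which either $R_L\to\infty$ everywhere on $(0,\infty)$, or \eqref{R} holds. Under \eqref{R}, the limit exists for all positive arguments and has a unique representation \eqref{eq:Stieltjes}. Moreover,
\[
\Lambda_L\to\frac{\Sigma(d\lambda)}{\kappa+\beta\lambda}+\rho_\bg\,\delta_\infty
\]
weakly on $[0,\infty]$. In the Bose case $\Sigma$ is a counting measure with $\Sigma(\{0\})\ge1$.
\end{lemma}

\begin{proof}
Let $\omega=(\kappa+\beta\lambda)/V_L$ and $\omega'=(\kappa'+\beta\lambda)/V_L$. Then $R_L(\kappa')=\int\nb(\omega')/\nb(\omega)\,d\Lambda_L$. By \eqref{eq:ns},
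\[
\frac{\nb(\omega')}{\nb(\omega)}=1-(1-e^{\omega-\omega'})(1+\nb(\omega'))\longrightarrow\frac{\kappa+\beta\lambda}{\kappa'+\beta\lambda}
\]
uniformly in $\lambda$. The limit is continuous and positive on $[0,\infty]$, with value $1$ at infinity. So $R_L(\kappa')$ and $R_L(\kappa)$ are comparable.

If they are bounded, take any weak limit point $\Lambda$ of $\Lambda_L$. Along the corresponding subsequence, $R_L$ converges everywhere to \eqref{eq:Stieltjes}, with $\rho_\bg=\Lambda(\{\infty\})$ and $\Sigma=(\kappa+\beta\lambda)\Lambda$ on $[0,\infty)$. A Stieltjes transform is determined by its values on a half-line, and it determines its measure. Hence under \eqref{R} the limit point is unique.

Finally, $V_L/\nb(\omega)\to\kappa+\beta\lambda$ locally uniformly. So $\Sigma$ is the vague limit of the images of $\D_L$ under $\varepsilon\mapsto V_L\varepsilon$, which gives the last claim.
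\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:macro}]
(i) Choose $\kappa$ with $R(\kappa)<\rho$. For bounded continuous $F$,
\[
\frac{\sigma_L^2}{V_L^2}\int F\,d\tau_L=\int F\Bigl(\frac s{\sigma_L}\Bigr)\frac{1+\nb}{V_L}\,d\Lambda_L .
\]
By \eqref{eq:ns}, both $s/V_L$ and $(1+\nb)/V_L$ are within $1/V_L$ of $1/(\kappa+\beta\lambda)$. This function is continuous on $[0,\infty]$ and vanishes at infinity. Lemma \ref{lem:R} therefore gives first $\sigma_L/V_L\to\varsigma>0$ and then $\tau_L\to\tau$, with $\varsigma$ and $\tau$ as in \eqref{eq:tauSigma}. Also
\[
y_{N_L}\to\frac{\rho-R(\kappa)}\varsigma=\frac{a-\E T^{(\kappa)}}\varsigma>0 .
\]
Apply Proposition \ref{prop:general} with $b_L=V_L$.

(ii) Write $\varrho_k^L$ for the correlation functions of $\X_L^{V_L}$, and $\varrho_k$ for \eqref{eq:corrPK}. Assume \eqref{eq:marks}. On $I\times\mathsf M$, the measures $dx\,J_{L,\lceil xV_L\rceil}(dm)$ are tight, because their marginals converge. Applying \eqref{eq:marks} to subintervals identifies their weak limit as $dx\,J_x(dm)$. The limit does not change if $x$ is moved to $\lceil xV_L\rceil/V_L$.

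For a test function $F\ge0$ put
\[
\chi_L(x)=\int\bigl(1-e^{-F(\lceil xV_L\rceil/V_L,\,m)}\bigr)J_{L,\lceil xV_L\rceil}(dm),\qquad
\chi(x)=\int\bigl(1-e^{-F(x,m)}\bigr)J_x(dm).
\]
These functions take values in $[0,1]$, and for large $L$ they vanish on a fixed interval $(0,\delta]$. We have just seen that $\int_I\chi_L\to\int_I\chi$ for every $I$. Thus $\chi_L\to\chi$ weak-$*$ in $L^\infty(0,a)$, and the same holds for tensor powers. Now
\[
\E e^{-\langle F,\Xi_L^{V_L}\rangle}=1+\sum_{k\ge1}\frac{(-1)^k}{k!}\int\chi_L^{\otimes k}\varrho_k^L .
\]
By Proposition \ref{prop:general}, $\varrho_k^L\to\varrho_k$ in $L^1$ with a geometric bound, and $\varrho_k$ vanishes almost everywhere outside $(0,a)^k$. So the series converges to the same series formed with $\chi$ and $\varrho_k$. That is the Laplace functional of the marked bridge.

Conversely, assume convergence in law. There are at most $N_L/(\delta V_L)$ atoms above $\delta$, so first moments converge. Using $\varrho_1^L\to\varrho_1$, we obtain for $\psi\in C_c(0,a)$ and $\varphi\in C_b(\mathsf M)$
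\[
\int\psi(x)\,J_{L,\lceil xV_L\rceil}(\varphi)\,\varrho_1(x)\,dx\longrightarrow\int\psi(x)\,J_x(\varphi)\,\varrho_1(x)\,dx .
\]
The function $\varrho_1$ is continuous and positive on $(0,a)$. Approximating $\mathbf 1_I/\varrho_1$ by $\psi$ gives \eqref{eq:marks}.

(iii) Consider a subsequence as in Lemma \ref{lem:R}. If \eqref{R} holds along it with $\rho_\bg<\rho$, the limit is $\PK(\Sigma,\rho-\rho_\bg)$ by (i), and it is non-empty.

Otherwise $\lim R_L(\kappa)>\rho$ for every $\kappa$, because either the limit is infinite, or $\rho_\bg\ge\rho$ and $\Sigma\ne0$. Now take $\mu_L$ matched. Then $\mu_LV_L\to\infty$, and \eqref{eq:ns} gives $\sigma_L^2\le N_L(1+1/\mu_L)=o(V_L^2)$. By \eqref{eq:corrN} and Lemma \ref{lem:nu}, the expected number of atoms of $\X_L$ above $x$ is at most $2x^{-3}/g_L(0)$. For large $L$ this is at most $4x^{-3}/c_*$. Taking $x=\delta V_L/(2\sigma_L)$ shows that the macroscopic limit is empty.

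So the limit along the whole sequence is empty exactly when no subsequence is of the first kind. By Lemma \ref{lem:R}, this is equivalent to $\liminf_LR_L(\kappa)\ge\rho$ for all $\kappa$.

If the whole sequence has a limit that is not almost surely empty, then all these subsequences are of the first kind and give the same law. Apply Lemma \ref{lem:ident} to \eqref{eq:corrPK}. The law determines $a=x_*$, and it determines $\phi$ up to a factor $e^{-cx}$. Since $\phi(\infty)=\Sigma(\{0\})\in[1,\infty)$ for each of these limits, we must have $c=0$. Hence $\rho_\bg$ and $\Sigma$ do not depend on the subsequence, and \eqref{R} holds with $\rho_\bg<\rho$. The reverse implication is (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beau} M. Beau, \emph{Scaling approach to existence of long cycles in Casimir boxes}, arXiv:0810.4001.

\bibitem{BLP} M. van den Berg, J. T. Lewis and J. V. Pul\'e, \emph{A general theory of Bose--Einstein condensation}, Helv. Phys. Acta \textbf{59} (1986), 1271--1288.

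\bibitem{BU} V. Betz and D. Ueltschi, \emph{Spatial random permutations and Poisson--Dirichlet law of cycle lengths}, Electron. J. Probab. \textbf{16} (2011), 1173--1192.

\bibitem{BC} S. G. Bobkov and G. P. Chistyakov, \emph{On concentration functions of random variables}, J. Theoret. Probab. \textbf{28} (2015), 976--988.

\bibitem{BMM} S. G. Bobkov, A. Marsiglietti and J. Melbourne, \emph{Concentration functions and entropy bounds for discrete log-concave distributions}, Combin. Probab. Comput. \textbf{31} (2022), 54--72.

\bibitem{BZ} L. V. Bogachev and D. Zeindler, \emph{Asymptotic statistics of cycles in surrogate-spatial permutations}, Comm. Math. Phys. \textbf{334} (2015), 39--116.

\bibitem{Bon} L. Bondesson, \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}, Lecture Notes in Statistics 76, Springer, 1992.

\bibitem{CD} S. Chatterjee and P. Diaconis, \emph{Fluctuations of the Bose--Einstein condensate}, J. Phys. A \textbf{47} (2014), 085201.

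\bibitem{EP} D. Elboim and R. Peled, \emph{Limit distributions for Euclidean random permutations}, Comm. Math. Phys. \textbf{369} (2019), 457--522.

\bibitem{Fey} R. P. Feynman, \emph{Atomic theory of the $\lambda$ transition in helium}, Phys. Rev. \textbf{91} (1953), 1291--1301.

\bibitem{KVZ} W. K\"onig, Q. Vogel and A. Zass, \emph{Off-diagonal long-range order for the free Bose gas via the Feynman--Kac formula}, arXiv:2312.07481.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{Pit} J. Pitman, \emph{Poisson--Kingman partitions}, in: Statistics and Science: A Festschrift for Terry Speed, IMS Lecture Notes Monogr. Ser. 40, 2003, 1--34.

\bibitem{PZ} J. V. Pul\'e and V. A. Zagrebnov, \emph{The canonical perfect Bose gas in Casimir boxes}, arXiv:math-ph/0405043.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

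\bibitem{Sch} I. J. Schoenberg, \emph{On P\'olya frequency functions. I}, J. Analyse Math. \textbf{1} (1951), 331--374.

\bibitem{SvH} F. W. Steutel and K. van Harn, \emph{Discrete analogues of self-decomposability and stability}, Ann. Probab. \textbf{7} (1979), 893--899.

\bibitem{Sun} W. Sun, \emph{Macroscopic Feynman cycles and Poisson--Kingman universality in Bose condensation}, arXiv:2607.04264.

\bibitem{Suto} A. S\"ut\H{o}, \emph{Percolation transition in the Bose gas: II}, J. Phys. A \textbf{35} (2002), 6995--7002.

\bibitem{Suto2} A. S\"ut\H{o}, \emph{Correlation inequalities for noninteracting Bose gases}, J. Phys. A \textbf{37} (2004), 615--621.

\bibitem{Vog} Q. Vogel, \emph{Fluctuations for the critical free Bose gas}, arXiv:2605.09180.

\end{thebibliography}

\end{document}
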